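# On the $W$-Symmetry of Superscattering Operators and the Coherence of String Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $W$-symmetry forbids the loss of quantum coherence. Consider a completely positive superscattering operator between positive-energy representations with equal central charges. If it is covariant under the $W$-currents, then it conserves all of them, and between irreducible modules it factorises through an $S$-matrix. We assume neither energy conservation, nor stability of the vacuum, nor a Markovian evolution law. The result covers every irreducible unitary module of the $SL(2,\mathbb R)/U(1)$ black hole and the $W_{1+\infty}$ Fock space of the two-dimensional tachyon. The implication from symmetry to conservation holds on each interval separately. We also show that a covariant evolution can only lower the central charge, and we determine exactly which deficits occur. Counterexamples show that the commuting $W$-charges and the area-preserving wedge algebra do not by themselves protect coherence.

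## 1. Introductory Review

A basic question about quantum gravity is whether the formation and decay of a black hole can be described by an $S$-matrix. Hawking [1] proposed that it cannot, and that one has only a linear map of density matrices,

$$\rho_{\rm out}=\Phi(\rho_{\rm in})=\sum_a K_a\,\rho_{\rm in}K_a^\dagger,\qquad \sum_aK_a^\dagger K_a=1 .\tag{1}$$

We take $\Phi$ to be completely positive and trace-preserving, which is equivalent to the Kraus form (1), and call it a *superscattering operator*. The corresponding modification of the evolution equation is [2]

$$\partial_t\rho=i[\rho,H]+\delta\!H\,\rho .\tag{2}$$

Such dynamics separates symmetries from conservation laws [2,3]. A transformation $g$ is a *symmetry* of $\Phi$ if

$$\Phi\big(U_{\rm in}(g)\,\rho\,U_{\rm in}(g)^\dagger\big)=U_{\rm out}(g)\,\Phi(\rho)\,U_{\rm out}(g)^\dagger .\tag{3}$$

It is *conserved* if every Kraus operator $K$ satisfies

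$$K\,U_{\rm in}(g)=U_{\rm out}(g)\,K .\tag{4}$$

Conservation implies (3), and also preserves the full probability distribution of each generator. The converse fails in general: rotationally invariant noise depolarises a spin.

Ellis, Mavromatos and Nanopoulos [4,5] argued that string theory escapes this difficulty. The two-dimensional black hole [6] has a $\hat W_\infty$ world-sheet symmetry [7], and two-dimensional strings have a $W_{1+\infty}$ target-space symmetry [8]. They proposed that these symmetries set $\delta\!H=0$, for two reasons: there are infinitely many commuting charges, the $W$-hair, and the symmetry preserves phase-space area. This argument is heuristic, in [4] as well as in its later versions [5]. We shall see that neither reason is sufficient. The conclusion can nevertheless be proved, and in a stronger form, from the short-distance behaviour of the spin-two current.

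Let $\mathcal H_{\rm in}$ and $\mathcal H_{\rm out}$ carry positive-energy Virasoro representations, of arbitrary multiplicity and possibly with continuous spectrum. Let $I$ be an open arc of the circle, or the whole circle, and let $\mathcal D(I)$ be the group of orientation-preserving diffeomorphisms with compact support in $I$.

**Theorem 1.** *If $\mathcal D(I)$ is a symmetry of $\Phi$, then $c_{\rm out}\le c_{\rm in}$. If $c_{\rm out}=c_{\rm in}$, then $\mathcal D(I)$ is conserved.*

**Theorem 2.** *Suppose that $\mathcal D(I)$ is a symmetry and $c_{\rm out}=c_{\rm in}$. Then every current of spin $s\ge1$ that is a symmetry of $\Phi$ in $I$ is conserved in $I$. If $I=S^1$, the two spaces are irreducible unitary modules of a $W$-algebra, and its generating currents are symmetries, then*

$$\Phi(\rho)=S\rho S^\dagger\quad\text{with } S \text{ unitary.}\tag{5}$$

**Theorem 3.** *If $\mathcal D(S^1)$ is a symmetry of $\Phi$, then*

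$$c_{\rm in}-c_{\rm out}\in\Big\{1-\tfrac{6}{m(m+1)}:\ m=2,3,\dots\Big\}\cup[1,\infty).\tag{6}$$

*Every value in this set occurs, and every non-zero value occurs with a loss of coherence.*

Related results point in different directions. For general groups, the failure of Noether's theorem in open systems has been quantified in [9]. Conditions (3) and (4) are known as weak and strong symmetry, and the open-system Noether theorems of [10] concern the strong notion. In conformal field theory, Carpi and Weiner [11] showed that vacuum-preserving automorphisms commute with the diffeomorphisms, under a regularity assumption. The closest work known to us is that of Bischoff, Del Vecchio and Giorgetti [12] on completely positive maps of conformal nets. There, preservation of the vacuum and of the Virasoro subnet are part of the definition. Here conservation of the stress tensor is the conclusion, and the representation need not contain a vacuum.

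The idea of the proof is as follows. Any charge lost by the system goes into an environment, which carries a representation with central charge $c_{\rm in}-c_{\rm out}$. A Virasoro representation with zero central charge and positive energy is trivial [13], but the energy of the environment may have either sign, so that result does not apply. We show instead that normalisability of the outgoing state makes the environment very insensitive to small diffeomorphisms. We then show that no non-trivial unitary representation can be that insensitive.

## 2. $W$-symmetries of the system and of its environment

By a *positive-energy representation* we mean a separable direct sum or direct integral of unitary lowest-weight Virasoro modules with a common central charge $c$. This is the general form of such representations [14]. Write

$$\hat f_n=\frac1{2\pi}\int f e^{-in\theta}d\theta,\qquad T(f)=\sum_n\hat f_nL_n .$$

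We use the following standard facts [15].

First, $L_0\ge0$, the mode $L_n$ lowers $L_0$ by $n$, and

$$\|L_n\psi\|\le C\,(1+|n|)^{3/2}\,\|(1+L_0)\psi\| ,\tag{7}$$

with $C$ depending only on $c$.

Second, for smooth $f$ the operator $T(f)$ preserves $\mathcal H^\infty=\bigcap_k{\rm Dom}\,L_0^k$. On this domain $T(f)^\dagger=T(\bar f)$ and

$$[T(f),T(g)]=iT(fg'-f'g)+c\,\sigma(f,g),\qquad \sigma(f,g)=\tfrac1{12}\sum_n(n^3-n)\hat f_n\hat g_{-n}.\tag{8}$$

Third, for real $f$ the operator $T(f)$ is essentially self-adjoint. Its exponentials belong to a strongly continuous unitary representation $U$ of the Virasoro group, in which $e^{iT(f)}$ implements the time-one flow $\exp f$ of $f\partial_\theta$. The central element $a\in\mathbb R$ acts as $e^{iac}$. In (4) we use the same lift of $g$ on both sides.

We now construct the environment, by the usual covariant Stinespring dilation [16]. There is an isometry $V:\mathcal H_{\rm in}\to\mathcal H_{\rm out}\otimes\mathcal E$ with $\Phi(\rho)={\rm Tr}_{\mathcal E}V\rho V^\dagger$, such that the vectors

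$$\xi(\phi,\psi)=(\langle\phi|\otimes1)V\psi,\qquad \phi\in\mathcal H_{\rm out},\ \psi\in\mathcal H_{\rm in},$$

span a dense subspace of $\mathcal E$. They are antilinear in $\phi$, linear in $\psi$, and bounded in norm by $\|\phi\|\|\psi\|$. Every Kraus operator has the form $K_e=(1\otimes\langle e|)V$, so that $\langle\phi,K_e\psi\rangle=\langle e,\xi(\phi,\psi)\rangle$. The inner products are

$$\langle\xi(\phi',\psi'),\xi(\phi,\psi)\rangle=\big\langle\phi,\ \Phi(|\psi\rangle\langle\psi'|)\,\phi'\big\rangle .\tag{9}$$

By (3) and (9), the formula

$$R(g)\,\xi(\phi,\psi)=\xi\big(U_{\rm out}(g)\phi,\ U_{\rm in}(g)\psi\big)\tag{10}$$

defines a strongly continuous unitary representation on $\mathcal E$. The centre acts as $e^{ia\kappa}$, where

$$\kappa=c_{\rm in}-c_{\rm out}.$$

When $\kappa=0$, $R$ is a representation of $\mathcal D(I)$ itself, or of its universal cover if $I=S^1$. The conservation law (4) says precisely that $R$ is trivial.

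For the higher-spin currents we use an infinitesimal version, which needs no exponentiation. Fix dense domains $\mathcal F_{\rm in},\mathcal F_{\rm out}$. Let $X$ denote a pair of operators, one on each domain, which together with their formal adjoints preserve the domains. Put

$$\delta_X(\phi,\psi)=\xi(\phi,X\psi)-\xi(X^\dagger\phi,\psi).$$

We call $X$ *conserved* if $\delta_X=0$. This means $\langle\phi,KX\psi\rangle=\langle X^\dagger\phi,K\psi\rangle$ for every Kraus operator $K$.

We call $X$ a *symmetry* if $\Phi([X,\rho])=[X,\Phi(\rho)]$ holds in the sense of matrix elements on $\mathcal F_{\rm out}$, for all $\rho=|\psi\rangle\langle\psi'|$ with $\psi,\psi'\in\mathcal F_{\rm in}$. By (9) this reads

$$\langle\xi(\phi',\psi'),\delta_X(\phi,\psi)\rangle=\langle\delta_{X^\dagger}(\phi',\psi'),\xi(\phi,\psi)\rangle .\tag{11}$$

If a linear combination of the $\xi$'s vanishes, (11) shows that the same combination of the $\delta_X$'s vanishes. A symmetry therefore defines an operator $X^E$ on the span of the $\xi$'s by

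$$X^E\xi(\phi,\psi)=\delta_X(\phi,\psi),$$

and its formal adjoint is $(X^\dagger)^E$. For two symmetries, the mixed terms cancel in the commutator and leave

$$[X^E,Y^E]\,\xi(\phi,\psi)=\delta_{[X,Y]}(\phi,\psi).\tag{12}$$

Suppose now that $\mathcal D(I)$ is a symmetry, and take $\mathcal F=\mathcal H^\infty$. Differentiating (10) shows that $T(f)$ is a symmetry for every $f\in C_c^\infty(I)$. For real $f$, the generator of $R(\exp tf)$ acts on the $\xi$'s as $T^E(f)$. By (12), the operators $T^E(f)$ obey (8) with $c$ replaced by $\kappa$.

## 3. Measuring the lost $W$-hair at short distances

In this section we prove Theorem 1. Diffeomorphisms supported in arcs generate the whole group and its cover, so we may take $I$ to be an arc.

Fix $\phi,\psi$ with $L_0$-spectrum in $[0,\Lambda]$, and write $\xi=\xi(\phi,\psi)$. Such vectors span a dense subspace of $\mathcal E$. Constants $C$ may depend on $\phi,\psi$ and on fixed test functions, but not on $n$, $x$ or $\epsilon$.

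Put $v_n=\xi(\phi,L_n\psi)-\xi(L_{-n}\phi,\psi)$. Then

$$T^E(F)\xi=\sum_n\hat F_nv_n\quad\text{for }F\in C_c^\infty(I),\qquad \|v_n\|\le C(1+|n|)^{3/2}.\tag{13}$$

For $n>\Lambda$ we have $L_n\psi=0$, while $L_{-n}\phi$ lies in the range of the spectral projection $P_n$ of $L_0$ onto $[n,n+\Lambda]$. Hence $\|v_n\|^2\le Cn^3\|(P_n\otimes1)V\psi\|^2$. Each energy belongs to at most $\Lambda+1$ of these windows, and $V\psi$ has finite norm. Therefore

$$\sum_{n\ge0}\frac{\|v_n\|^2}{(1+n)^3}<\infty .\tag{14}$$

We probe the environment with the vector fields

$$f_{\epsilon,x}(\theta)=\epsilon\,f\big((\theta-x)/\epsilon\big),\qquad f\in C_c^\infty(\mathbb R)\ \text{real}.$$

For small $\epsilon$, the Fourier coefficients of $f_{\epsilon,0}$ are $\epsilon^2\tilde f(\epsilon n)$, where $\tilde f(p)=\frac1{2\pi}\int f(u)e^{-ipu}du$.

Fix a weight $\mu\in C_c^\infty(I)$ with $0\le\mu\le1$. Choose a real cutoff $\chi$, equal to $1$ near $0$, whose translates by $x\in{\rm supp}\,\mu$ are supported in $I$. Define

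$$F(\theta)=\chi(\theta)\,\epsilon^2\Big(\tfrac12\tilde f(0)+\sum_{n>0}\tilde f(\epsilon n)e^{in\theta}\Big),\qquad F_x(\theta)=F(\theta-x).$$

For small $\epsilon$ we have $f_{\epsilon,x}=F_x+\bar F_x$. The function $F$ is local and has almost only positive frequencies:

$$|\hat F_n|\le\frac{C\epsilon^2}{(1+\epsilon|n|)^3}\quad\text{for all }n,\qquad |\hat F_n|\le\frac{C\epsilon^2}{(1+|n|)^3}\quad\text{for }n<0 .\tag{15}$$

Both bounds follow by convolving with the rapidly decreasing sequence $\hat\chi$. For the first, use $1+\epsilon|n|\le(1+\epsilon|m|)(1+|n-m|)$, valid for $\epsilon\le1$. For the second, note that only $\hat\chi_l$ with $l\le n$ contribute.

**Lemma 1.** *As $\epsilon\to0$,*

$$\int\mu(x)\,\|T^E(F_x)\xi\|^2dx=o(\epsilon),\tag{16}$$

$$\int\mu(x)\,\|T^E(\bar F_x)\xi\|^2dx=\kappa\,\sigma(F,\bar F)\,\|\xi\|^2\int\mu\,dx+o(\epsilon),\tag{17}$$

$$\sigma(F,\bar F)\longrightarrow\frac1{12}\int_0^\infty p^3|\tilde f(p)|^2dp .\tag{18}$$

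*Proof.* By (13) and Parseval's identity in $x$, the left side of (16) is at most $2\pi\sum_n|\hat F_n|^2\|v_n\|^2$. The terms with $n<0$ contribute $O(\epsilon^4)$, by (13) and (15). The remaining terms are bounded by

$$C\epsilon\sum_{n\ge0}\frac{\|v_n\|^2}{(1+n)^3}\cdot\frac{\epsilon^3(1+n)^3}{(1+\epsilon n)^6}.$$

The last factor is at most $1$ and tends to zero for each $n$. Thus (14) and dominated convergence give (16).

Next put $G=i(F\bar F'-F'\bar F)$. The commutation relation gives

$$\|T^E(\bar F_x)\xi\|^2=\|T^E(F_x)\xi\|^2+\langle\xi,T^E(G_x)\xi\rangle+\kappa\,\sigma(F,\bar F)\|\xi\|^2 .$$

By (15), $\|F\|_2=O(\epsilon^{3/2})$ and $\|F'\|_2=O(\epsilon^{1/2})$. Hence $|\hat G_n|\le C\epsilon^2$ uniformly in $n$. Since $\hat\mu_n$ decreases rapidly,

$$\int\mu(x)\,T^E(G_x)\xi\,dx=2\pi\sum_n\hat\mu_n\hat G_nv_n=O(\epsilon^2).$$

Together with (16), this proves (17).

Finally, $\sigma(F,\bar F)=\frac1{12}\sum_n(n^3-n)|\hat F_n|^2$ and $\hat F_n=\epsilon^2\tilde f(\epsilon n)-\overline{\hat F_{-n}}$. By (15), $\sum_{n<0}|n|^3|\hat F_n|^2=O(\epsilon^4)$. Up to terms that vanish as $\epsilon\to0$, what remains is a Riemann sum for (18). ∎

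Choose $\xi$, $f$ and $\mu$ non-zero. The left side of (17) is non-negative and the limit (18) is positive, so $\kappa\ge0$. This is the first assertion of Theorem 1.

Now let $\kappa=0$. For a unitary one-parameter group,

$$\|R(\exp f_{\epsilon,x})\xi-\xi\|\le\|T^E(f_{\epsilon,x})\xi\|\le\|T^E(F_x)\xi\|+\|T^E(\bar F_x)\xi\| .$$

For a compact set $Q\subset I$, take $\mu=1$ on $Q$. Lemma 1 then gives

$$\int_Q\|R(\exp f_{\epsilon,x})\xi-\xi\|^2dx=o(\epsilon)\qquad\text{for all real } f\in C_c^\infty(\mathbb R)\text{ and all compact }Q\subset I .\tag{19}$$

**Lemma 2.** *In any strongly continuous unitary representation $R$ of $\mathcal D(I)$, a vector $\xi$ satisfying (19) is invariant.*

The rate cannot be improved. For half-densities in $L^2(I)$, every smooth $\xi$ satisfies (19) with $O(\epsilon)$ in place of $o(\epsilon)$.

The proof uses projections onto locally invariant vectors, a tool going back to Ismagilov [17]. It also uses a squeezing argument like the one by which Bauer and Maor [18] bound the diameter of diffeomorphism groups in weak Sobolev metrics. Recall that $\mathcal D(J)$ is simple for every interval $J$ [19], and is therefore generated by flows.

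*Proof.* Let $\Pi(J)$ be the projection onto the $\mathcal D(J)$-invariant vectors.

*Step 1: single points do not matter.* Let $a<y<b$, and suppose that $\eta$ is fixed by $\mathcal D(a,y)$ and $\mathcal D(y,b)$. We claim that it is fixed by $\mathcal D(a,b)$.

Let $A$ be the set of $g\in\mathcal D(a,b)$ with $g(y)>y$. Given $g_1,g_2\in A$, choose $q\in\mathcal D(y,b)$ that agrees with $g_2g_1^{-1}$ near $g_1(y)$. Then $g_2^{-1}qg_1$ is the identity near $y$, so it lies in $\mathcal D(a,y)\times\mathcal D(y,b)$. It follows that

$$\langle\eta,R(g_1)\eta\rangle=\langle\eta,R(g_2)\eta\rangle .$$

The identity is a limit of elements of $A$ along a flow, so this common value is $\|\eta\|^2$. Hence $A$ fixes $\eta$. Any $g\in\mathcal D(a,b)$ equals $g_1^{-1}g_2$ with $g_1,g_2\in A$: choose $g_1$ to move both $y$ and $g(y)$ to the right of $y$. This proves the claim.

Suppose finitely many points divide $J$ into intervals $J_k$. The projections $\Pi(J_k)$ commute, and by the claim their product is $\Pi(J)$. Therefore

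$$\|(1-\Pi(J))\xi\|^2\le\sum_k\|(1-\Pi(J_k))\xi\|^2 .\tag{20}$$

*Step 2: squeezing a small interval.* Fix $d\in C_c^\infty(\mathbb R)$ with $d(u)=u\log2$ for $|u|\le1$. For $x\in Q$ and small $\epsilon$, put

$$p_m=\exp d_{2^{-m}\epsilon,\,x},\qquad g_m=p_0p_1\cdots p_{m-1},\qquad B_\epsilon(x)=\sum_{m\ge0}\|R(p_m)\xi-\xi\| .$$

By (19) and Minkowski's inequality,

$$\|B_\epsilon\|_{L^2(Q)}=o(\epsilon^{1/2}).\tag{21}$$

Since $\|R(g_{m+1})\xi-R(g_m)\xi\|=\|R(p_m)\xi-\xi\|$, the limit $\eta=\lim_mR(g_m)\xi$ exists for almost every $x$. It satisfies $\|\eta-\xi\|\le B_\epsilon(x)$.

The map $p_m$ doubles distances from $x$ within the radius $2^{-m-1}\epsilon$. Thus $g_m(x+u)=x+2^mu$ for $|u|\le2^{-m}\epsilon$. For $f$ supported in $(-1,1)$ this implies

$$g_m^{-1}\exp(f_{\epsilon,x})\,g_m=\exp(f_{2^{-m}\epsilon,\,x}),$$

and hence

$$\|R(\exp f_{\epsilon,x})\eta-\eta\|=\lim_{m\to\infty}\|R(\exp f_{2^{-m}\epsilon,\,x})\xi-\xi\| .$$

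By (19), the squares of the norms on the right have a sum over $m$ that is integrable in $x$. The limit is therefore zero for almost every $x$.

Apply this to a countable set of functions $f$ that is dense among the smooth functions supported in $[-r,r]$, for each rational $r<1$. By continuity, for almost every $x$ the vector $\eta$ is fixed by all flows supported in $(x-\epsilon,x+\epsilon)$. Consequently

$$\|(1-\Pi(x-\epsilon,x+\epsilon))\xi\|\le B_\epsilon(x)\quad\text{for almost every }x\in Q.\tag{22}$$

*Step 3: averaging over a grid.* Let $J$ be an interval with compact closure in $I$, and let $Q\subset I$ be a compact neighbourhood of that closure. Consider the intervals of length $2\epsilon$ centred at $x_k=t+2k\epsilon$. For small $\epsilon$, those that meet $J$ have centres in $Q$ and subdivide an interval containing $J$. By (20) and (22), for almost every $t$,

$$\|(1-\Pi(J))\xi\|^2\le\sum_{x_k\in Q}B_\epsilon(x_k)^2 .$$

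Averaging over $t\in[0,2\epsilon)$ and using (21) gives

$$\|(1-\Pi(J))\xi\|^2\le\frac1{2\epsilon}\int_QB_\epsilon(x)^2dx\longrightarrow0 .$$

So $\xi$ is fixed by every such $\mathcal D(J)$, and hence by $\mathcal D(I)$. ∎

By Lemma 2, $R$ fixes a set of vectors spanning a dense subspace of $\mathcal E$. Thus $R$ is trivial, which is (4). This completes the proof of Theorem 1.

## 4. Higher spins, black hole states and the $S$-matrix

By a *current of spin $s$* we mean a Hermitian field $W(h)=\sum_n\hat h_nW_n$, defined on both spaces, with

$$[L_0,W_n]=-nW_n,\qquad [L_{-1},W_n]=(1-s-n)W_{n-1}.\tag{23}$$

No other commutation relation is needed, so the algebra may be non-linear. The test functions and domains in Theorem 2 are as follows.

* If $I=S^1$, the test functions are trigonometric polynomials and $\mathcal F$ consists of the vectors of bounded energy.
* If $I$ is an arc, the test functions lie in $C_c^\infty(I)$ and $\mathcal F=\mathcal H^\infty$. We require $W(h)$ to preserve $\mathcal F$, and to commute with $T(f)$ when the supports are disjoint.

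The current is a symmetry, or is conserved, if each $W(h)$ is so in the sense of Section 2.

*Proof of Theorem 2.* From (23),

$$s\,W(h)=[L_0,W(h)]-[L_{-1},W(e^{i\theta}h)] .$$

Let $\chi$ be a test function equal to $1$ near the support of $h$, with $\chi=1$ if $I=S^1$. By locality we may replace $L_0$ by $T(\chi)$ and $L_{-1}$ by $T(\chi e^{-i\theta})$. Then (12) gives

$$s\,W^E(h)=[T^E(\chi),W^E(h)]-[T^E(\chi e^{-i\theta}),W^E(e^{i\theta}h)] .$$

Theorem 1 says that $T^E=0$. Hence $W^E(h)=0$, and the current is conserved.

Now let $I=S^1$, and let $\mathcal H_{\rm in}$ be an irreducible unitary module, with finite-dimensional energy levels as usual. For the moment $\mathcal H_{\rm out}$ may be reducible. The operators $K_a$ and $K_a^\dagger$ intertwine the rotations, so they preserve bounded energy. By conservation they also intertwine all the modes.

Thus $K_a^\dagger K_b$ commutes with the algebra. It has an eigenvector in the lowest level, so by irreducibility it is a scalar. Choose the basis of $\mathcal E$ to diagonalise the reduced state of $V\psi$, for one unit vector $\psi$. Then $K_a^\dagger K_b=p_a\delta_{ab}$, and

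$$\Phi(\rho)=\sum_ap_a\,S_a\rho S_a^\dagger,\qquad S_a^\dagger S_b=\delta_{ab},\tag{24}$$

where the $S_a$ are isometric intertwiners and terms with $p_a=0$ are omitted. If $\mathcal H_{\rm out}$ is irreducible, there is only one $S_a$ and it is unitary. This is (5). ∎

Equation (24) is the condition for perfect error correction [20]. Whatever the outgoing module, the incoming state is recovered exactly as $\rho=\sum_aS_a^\dagger\Phi(\rho)S_a$.

We apply this first on the world-sheet. The Euclidean black hole $SL(2,\mathbb R)_k/U(1)$ has $c=2(k+1)/(k-2)$, which equals $26$ at $k=9/4$. For every $k>2$, Theorem 2 applies to each irreducible unitary $\hat W_\infty(k)$-module, including those from the continuous and discrete series [21]. A $\hat W_\infty$-symmetric superscattering operator on such a module is the identity.

On a direct sum of inequivalent irreducible modules, with projections $P_\alpha$, each Kraus operator is a scalar on each summand. Therefore

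$$\Phi(\rho)=\sum_{\alpha,\beta}C_{\alpha\beta}P_\alpha\rho P_\beta ,$$

where $C$ is a positive matrix with unit diagonal. Conversely, every such map is symmetric. The only possible loss is that of relative phases between superselection sectors, which no $W$-current can measure.

The result also covers charges that depend explicitly on time. Suppose the evolution $\Phi_t$ generated by (2) is completely positive, and is symmetric when the outgoing currents are taken to be $e^{-iHt}W_ne^{iHt}$. Then $\rho\mapsto e^{iHt}\Phi_t(\rho)e^{-iHt}$ is symmetric with identical incoming and outgoing currents. On an irreducible module it is the identity for each $t$, so

$$\delta\!H=0 .$$

In target space, the asymptotic tachyon is a chiral boson on a null line. Its Fock space is the neutral sector of a chiral fermion, and carries $W_{1+\infty}$ with $c=1$. Identify the line with the arc $I=S^1\setminus\{-1\}$. Suppose that $\mathcal D(I)$ and the spin-one current $j(h)$, $h\in C_c^\infty(I)$, are symmetries of a superscattering operator on this space.

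By Theorem 2, the Kraus operators commute with $j(h)$ on a core, and hence with $e^{ij(h)}$ for real $h$. These Weyl operators act irreducibly, because $C_c^\infty(I)$ is dense in $H^{1/2}(S^1)$. So $\Phi$ is the identity. If the outgoing currents are $S$-conjugates of the incoming ones, we obtain (5). Thus compactly supported transformations of spins one and two already enforce coherence.

The following examples show why the mechanism proposed in [4] has to be replaced by this one.

1. *The commuting hair is not enough.* Let $P_N$ project onto level $N$ of an irreducible module. The map $\rho\mapsto\sum_NP_N\rho P_N$ conserves every zero mode, and hence all the commuting $W$-charges. It destroys all interference between levels.

2. *The wedge algebra is not enough.* On the vacuum module, consider $\rho\mapsto({\rm Tr}\rho)\,|\Omega\rangle\langle\Omega|$. The modes $W_n$ with $|n|<s$, and their adjoints, annihilate $\Omega$. They are therefore all symmetries of this map. For $W_\infty$ they form an infinite-dimensional non-abelian algebra whose classical limit is area-preserving. Yet the map erases all information.

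3. *An irreducible current algebra is not enough.* For $u=e^{ij(h)}$ with $h$ real and non-constant, the map $\rho\mapsto\frac12(\rho+u\rho u^\dagger)$ is covariant under all Weyl operators. It turns the vacuum into a mixed state.

4. *Positivity of the energy is needed.* On $\mathbb C\oplus L^2(S^1)$, the map sending every state to the invariant vector is covariant under all diffeomorphisms, with $c_{\rm in}=c_{\rm out}=0$.

## 5. Central charge deficits and the loss of coherence

It remains to prove Theorem 3. We shall recover the vacuum module with central charge $\kappa$ from the environment, by magnifying the neighbourhood of a point.

For a vector field $u(z)=\sum_nu_nz^{n+1}$ write $L[u]=\sum_nu_nL_n$. Then

$$[L[u],L[v]]=L[u'v-uv']+\frac c{12}\oint\frac{dz}{2\pi i}\,u'''v ,\qquad u^\dagger(z)=z^2\,\overline{u(1/\bar z)} .$$

Let $\mathfrak w$ be spanned by the central element and the Laurent polynomials that vanish to third order at $z=1$. It is a subalgebra, and

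$$\mathfrak w=\mathfrak w_-\oplus\mathbb Cc\oplus\mathfrak w_+,\qquad \mathfrak w_+=(z-1)^3\,\mathbb C[z],\qquad \mathfrak w_-=\mathfrak w_+^\dagger .$$

The central term vanishes on each of the subalgebras $\mathfrak w_\pm$, and $\mathfrak w_+$ annihilates the vacuum $\Omega$. Moreover $\mathfrak w$ is a vector-space complement of ${\rm span}(L_{-1},L_0,L_1)$, which also annihilates $\Omega$. By the Poincaré–Birkhoff–Witt theorem, the enveloping algebra of $\mathfrak w$ therefore generates the whole vacuum module from $\Omega$.

At central charge $c$, each element $A$ of this enveloping algebra can be reordered as

$$A=\omega_c(A)\,1+\sum A_-A_+ .\tag{25}$$

Here $\omega_c(A)=\langle\Omega,A\Omega\rangle$, and the $A_\pm$ are monomials in $\mathfrak w_\pm$, not both empty, with scalar coefficients understood.

For $0<a<1$ put $\gamma_a(z)=(z+a)/(1+az)$ and $u^a=(u\circ\gamma_a)/\gamma_a'$. Because $\gamma_a$ is a Möbius map of the disc, $u\mapsto u^a$ preserves the bracket, the central term and the adjoint. Let $A^a$ denote the operator obtained by substituting $u^a$ for each $u$ in $A$.

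For $u=(z-1)^3p(z)\in\mathfrak w_+$, one finds

$$u^a(z)=\frac{(1-a)^2(z-1)^3}{(1+a)(1+az)}\,p(\gamma_a(z)).$$

This is holomorphic in the disc and tends to zero locally uniformly as $a\to1$. So $L[u^a]=\sum_{n\ge-1}u_n^aL_n$, with every $u_n^a\to0$. On vectors of bounded energy only finitely many terms act, and they raise the energy by at most one. For a non-empty monomial $A_+$ it follows that

$$A_+^a\psi\to0\qquad\text{for every }\psi\text{ of bounded energy,}\tag{26}$$

in both $\mathcal H_{\rm in}$ and $\mathcal H_{\rm out}$.

Apply (25) to $A_+A_+^\dagger$ and use (26). This shows that $(A_+^a)^\dagger\phi$ stays bounded in norm when $\phi$ has bounded energy. By (26) again, it tends weakly to zero.

Now take $\xi=\xi(\phi,\psi)\neq0$ with $\phi,\psi$ of bounded energy. Let $A^{a,E}$ denote the action of $A^a$ in the environment, where the central charge is $\kappa$. By the definition of $X^E$, the vector $A_+^{a,E}\xi$ is a finite sum of terms

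$$\pm\,\xi\big((B^a)^\dagger\phi,\ D^a\psi\big),$$

where $B$ and $D$ are monomials in $\mathfrak w_+$, not both empty.

If $D$ is non-empty, the term tends to zero by (26), since its first argument stays bounded. If $D$ is empty, the first argument tends weakly to zero. The map $\phi\mapsto\xi(\phi,\psi)$ has Hilbert–Schmidt norm $\|\psi\|$, so it is compact, and the term again tends to zero.

Hence $A_+^{a,E}\xi\to0$. Applying (25) in the environment, we obtain for every $A$

$$0\le\|A^{a,E}\xi\|^2=\langle\xi,(A^\dagger A)^{a,E}\xi\rangle\longrightarrow\omega_\kappa(A^\dagger A)\,\|\xi\|^2 .$$

The Hermitian form on the vacuum module with central charge $\kappa$ is therefore positive semi-definite. By the Friedan–Qiu–Shenker theorem [22], this is possible only if $\kappa$ lies in the set (6).

Conversely, every $\kappa$ in (6) has a unitary vacuum module $\mathcal V_\kappa$ [23]. For any $c>0$ in the same set, $\Omega\otimes\Omega$ generates a copy of $\mathcal V_{c+\kappa}$ inside $\mathcal V_c\otimes\mathcal V_\kappa$. Tracing out the second factor gives a covariant superscattering operator with deficit $\kappa$. The vector $L_{-2}\Omega$ is embedded as $L_{-2}\Omega\otimes\Omega+\Omega\otimes L_{-2}\Omega$. Its normalised image is a density matrix with eigenvalues $c/(c+\kappa)$ and $\kappa/(c+\kappa)$, which is mixed when $\kappa>0$. This completes the proof of Theorem 3. ∎

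A $W$-symmetric evolution of an irreducible module can thus lose information only by losing at least half a unit of central charge. For a critical string background, where $c=26$ at both ends, it can lose none.

These results derive coherence from symmetry. They do not establish that black hole evaporation has this symmetry, which remains the dynamical hypothesis of [4]. The world-sheet application concerns the unitary coset modules before the Virasoro constraints are imposed. It does not cover indefinite-metric quantisations of the Lorentzian black hole, or the four-dimensional reduction. Within the present setting, we do not know whether the environment must have positive energy when $\kappa>0$. If it must, then every covariant loss of coherence with $\kappa>0$ amounts to discarding a positive-energy conformal subsystem, as in the example above.
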